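\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Th}{Theorem}
\newtheorem{Prop}{Proposition}
\newtheorem{Lm}{Lemma}
\newtheorem{Dfi}{Definition}
\newtheorem{Rm}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{The Weyl--Schouten Theorem for Sobolev Conformal Structures.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract:} We prove that a bounded measurable metric of class $W^{1,n}$ on a domain of $\R^n$, $n\ge4$, with vanishing Weyl tensor is locally conformally flat, through quasiconformal charts. No continuity is assumed. The exponent is optimal. For each $2\le p<n$ we construct a bounded $W^{1,p}$ metric with vanishing Weyl tensor whose Beltrami system has only constant solutions, on every subdomain.

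\medskip
\noindent{\bf Math. Class. 30C65, 53C18, 35N10, 46E35}

\tableofcontents

\section{Introduction}

Quasiconformal analysis deals with conformal structures that are only bounded and measurable. Let $\Omega\subset\R^n$ be a domain. We call \emph{bounded metric} a measurable field $g$ of symmetric matrices such that $\Lambda^{-1}\le g\le\Lambda$ for some constant $\Lambda$, and we set
\[
\M^{1,p}(\Omega):=\{g\text{ bounded metric on }\Omega\ :\ \nabla g\in L^p_{loc}(\Omega)\}.
\]
Conformal coordinates for $g$ are the homeomorphic solutions of the \emph{Beltrami system}
\begin{equation}\label{bel}
Df^TDf=\Big(\frac{\det Df}{\sqrt{\det g}}\Big)^{2/n}g,\qquad f\in W^{1,n}_{loc},\quad\det Df\ge0 .
\end{equation}
In the plane such coordinates exist for every bounded metric. Throughout the paper $n\ge4$, and then the system is overdetermined. For smooth $g$, the theorem of Weyl and Schouten says that local conformal coordinates exist exactly when the Weyl tensor $W(g)$ vanishes.

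The Weyl tensor has the form
\begin{equation}\label{weyl}
W(g)=\p_k\big(\mathsf a^k(g)[\nabla g]\big)+\mathsf b(g)[\nabla g,\nabla g],
\end{equation}
where the brackets are linear and bilinear, with coefficients that are smooth functions of $g$. It is therefore a distribution as soon as $g\in\M^{1,2}$, which is the class of Geroch and Traschen \cite{GT}. Iwaniec and Martin \cite[Section 2.7]{IM} raised the question of how far the Weyl--Schouten theorem survives for metrics of low regularity. We determine exactly the classes $\M^{1,p}$ in which $W(g)=0$ implies the existence of conformal coordinates.

Our first result is the existence theorem at the scale invariant exponent.

\begin{Th}\label{thm1}
Let $g\in\M^{1,n}(\Omega)$ satisfy $W(g)=0$. Then every point of $\Omega$ has a neighbourhood on which there exist a quasiconformal homeomorphism $f\in\bigcap_{q<n}W^{2,q}$ and a function $u\in W^{1,n}$ such that
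\[
Df^TDf=e^{2u}g,\qquad \det Df>0\quad\text{a.e.}
\]
In particular $f$ solves \eqref{bel}.
\end{Th}

Our second result shows that existence can fail everywhere below this exponent.

\begin{Th}\label{thm2}
Let $2\le p<n$. On the unit ball there is a metric $g\in\M^{1,p}$ with $W(g)=0$ such that every solution of \eqref{bel}, on every subdomain, is constant.
\end{Th}

\begin{Rm}
For a map $F$ with positive Jacobian, write $G_F:=(\det DF)^{-2/n}DF^TDF$. Theorem \ref{thm1} covers discontinuous structures. An example near $0$ is $G_F$ with $F(x)=L^{s(|x|)}x$, where $s(r)=\sin\log\log(1/r)$ and $L$ is positive definite and not scalar.
\end{Rm}

\begin{Rm}
The metrics of Theorem \ref{thm2} are discontinuous, and their constant $\Lambda$ depends on $p$. We do not decide what happens for \emph{continuous} metrics in $W^{1,p}$ with $p<n$. We do not treat dimension three, where the obstruction is the Cotton tensor.
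\end{Rm}

The closest earlier results use $n$-harmonic coordinates. Liimatainen and Salo \cite{LS1,LS2} proved the Weyl--Schouten theorem for metrics of class $C^{r}$, $r>1$. Julin, Liimatainen and Salo \cite{JLS} extended it to $W^{1,n}\cap C^{\alpha}$, $\alpha>0$, which is the strongest previous result known to us. H\"older continuity is what provides their coordinates. We know of no earlier counterexample in the classes $\M^{1,p}$.

We make no preliminary change of coordinates. We follow instead the method by which P\u aunoiu and Rivi\`ere \cite{PR} trivialise integrable $W^{1,2}$ connections on K\"ahler surfaces, another critical problem with a non-compact gauge group. They replace the overdetermined equation for the gauge by a fixed point problem, which can be solved when the critical norm is small. The integrability condition then gives a homogeneous linear equation for the error, and this forces the error to vanish. The resulting gauge need not be bounded, but it lies with its inverse in every $L^q$.

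We apply this method to Cartan's conformal connection, for which the group is $SO(n+1,1)$. The new difficulty is that one component of this connection, the Schouten tensor, is only a distribution, so that its curvature is not even defined.

Theorem \ref{thm2} rests on a local diffeomorphism of bounded distortion, defined outside a compact set of arbitrarily small dimension, which is the identity near infinity and is not injective (Theorem \ref{thm3}). By Zorich's theorem \cite{Zo} no such map exists on all of $\R^n$. Small Cantor sets that are not removable for general quasiregular maps were found by Rickman \cite{Ri2} in dimension three. Our construction borrows two ideas from topology. One is the chopping of wrinkles, due to Eliashberg and Mishachev \cite{EM}. The other is the use of periodicity to reduce to finitely many model holes, as in the work of Borman, Eliashberg and Murphy \cite{BEM}.

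\bigskip
\textbf{Structure of the paper}
\medskip

Section \ref{sec:low} treats metrics whose gradient is small in $L^n$. There we construct a flat Cartan connection with integrable coefficients, and then trivialise it. Theorem \ref{thm1} follows in Section \ref{sec:thm1}. Section \ref{sec:fold} is independent of these and constructs the non-injective map, from which Theorem \ref{thm2} is deduced in Section \ref{sec:thm2}. The Appendix contains a commutator estimate and the results that we quote.

\subsection{Notations}

\begin{tabular}{rcl}
$B_r$, $B$ &-& the ball of radius $r$ centred at $0$, and $B=B_1$\\
$\|\cdot\|_q$, $\|\cdot\|_{-1,q}$ &-& the norms of $L^q(B)$ and of $W^{-1,q}(B)=(W^{1,q'}_0(B))^*$\\
$T$ &-& the homotopy operator on $B$, see \eqref{hom}\\
$[\cdot,\cdot]$ &-& the graded bracket of Lie algebra valued forms\\
$G_F$ &-& the metric $(\det DF)^{-2/n}DF^TDF$\\
$|G|$ &-& the operator norm of the matrix $G$\\
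$\mathcal H^s$ &-& the $s$-dimensional Hausdorff measure
\end{tabular}

\section{Flat connections under low energy}\label{sec:low}

In this section and the next, constants depend only on $n$ and $\Lambda$.

We use the grading $\mathfrak{so}(n+1,1)=\g_{-1}\oplus\g_0\oplus\g_1$, see \cite[Section 1.6]{CS}. Here $\g_{-1}$ consists of column vectors $X$ and $\g_1$ of row vectors $Z$. Both are abelian. The middle piece is $\g_0=\R I\oplus\mathfrak{so}(n)$, and for $A\in\g_0$
\[
[A,X]=AX,\qquad[A,Z]=-ZA,\qquad[X,Z]=XZ-(XZ)^T+(ZX)I .
\]
A connection form splits as $\A=\theta+A+P$. The three components of its curvature are
\begin{equation}\label{curv}
d\theta+[A,\theta],\qquad dA+\tfrac12[A,A]+[\theta,P],\qquad dP+[A,P].
\end{equation}
A function $v$ with values in $\g_1$ acts by the gauge transformation $\exp v$. This gives $\A^v=\theta+A^v+P^v$, where
\begin{equation}\label{gauge}
A^v=A+[\theta,v],\qquad P^v=P+dv+[A,v]+\tfrac12[[\theta,v],v].
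\end{equation}
If $\A$ has curvature $(0,R,Y)$, then $\A^v$ has curvature $(0,R,Y+[R,v])$.

We call $\A$ \emph{weakly flat} if $\theta\in L^\infty(B)$, $A\in L^n(B)$, $P\in L^{n/2}(B)$, and the three distributions \eqref{curv} vanish. This property is preserved by \eqref{gauge} for every $v\in W^{1,n/2}(B)$. Indeed, it is preserved for smooth $v$, and $(A^v,P^v)\in L^n\times L^{n/2}$ depends continuously on $v\in W^{1,n/2}\subset L^n$.

For a smooth metric $g$, let $\theta=g^{1/2}dx$ and let $\omega$ be the Levi-Civita form in this coframe. Let $P_g$ be minus the Schouten tensor, seen as a $\g_1$-valued $1$-form. The Ricci decomposition of the Riemann tensor says that
\[
\A_g:=\theta+\omega+P_g\quad\text{has curvature}\quad(0,W,\ast),
\]
where $W$ is the Weyl tensor written as an $\mathfrak{so}(n)$-valued $2$-form. The coefficients of $P_g$ are again of the form \eqref{weyl}.

\medskip
\textbf{Difficulty:}
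\medskip

For $g\in\M^{1,n}$ we only have $\omega\in L^n$ and $P_g\in W^{-1,n}$, and the product $[\omega,P_g]$ has no meaning.

\medskip
\textbf{Strategy:}
\medskip

We first work with smooth metrics. We remove the exact part of $P_g$ by a gauge transformation, and we control the remainder in $L^{n/2}$ by the Bianchi identity. Applied to the mollifications of $g$, this yields a weakly flat connection in the limit. The algebraic input is the following classical fact.

\begin{Lm}\label{alg}
For any coframe $\theta$, the map $Y\mapsto[\theta,Y]$ is injective on $\g_1$-valued $2$-forms.
\end{Lm}

\begin{proof}[Proof of Lemma \ref{alg}]
If $[\theta,Y]=0$, then $\theta^i\wedge Y_j=\theta^j\wedge Y_i$ for all $i,j$. Wedging with $\theta^j$ shows that the $3$-form $\theta^j\wedge Y_j$ (no summation) is killed by every $\theta^i$. As $n\ge4$, it vanishes. Hence $Y_j=\theta^j\wedge\sum_{k\ne j}\gamma_{jk}\theta^k$.

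The original relation now gives $\gamma_{ik}=-\gamma_{jk}$ for distinct $i,j,k$. There are at least three indices different from $k$, so all the $\gamma_{jk}$ vanish.
\end{proof}

\begin{Prop}\label{smooth}
There is $\e_0>0$ with the following property. Let $g$ be smooth on $\overline B$, with $\Lambda^{-1}\le g\le\Lambda$ and $\|\nabla g\|_n\le\e\le\e_0$. Set $v=-TP_g$, write $\A_g^v=\theta+A+P$, and let $(0,W,Y)$ be the curvature of this connection. Then
\[
\|A\|_n\le C\e,\qquad\|Y\|_{-1,n/2}\le C\|W\|_{n/2},\qquad\|P\|_{n/2}\le C\big(\e^2+\|W\|_{n/2}\big).
\]
\end{Prop}

\begin{proof}[Proof of Proposition \ref{smooth}]\

\textit{Step 1.} We have $\|\omega\|_n\le C\e$. The form \eqref{weyl} of $P_g$ and the embedding $L^{n/2}\subset W^{-1,n}$ give $\|P_g\|_{-1,n}\le C\e$. Therefore $\|v\|_n\le C\e$ and $\|A\|_n\le C\e$. The quadratic term
\[
N:=[\omega,v]+\tfrac12[[\theta,v],v]
\]
satisfies $\|N\|_{n/2}\le C\e^2$.

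\medskip
\textit{Step 2.} The $\g_0$-component of the Bianchi identity for $\A_g^v$ is
\[
dW+[A,W]+[\theta,Y]=0 .
\]
By Lemma \ref{alg}, $Y=\ell(g)\big(dW+[A,W]\big)$ for a linear map $\ell(g)$ that depends smoothly on $g$. Since $n>3$ we have $L^{n/3}\subset W^{-1,n/2}$, and the multiplier estimate \eqref{mult} applies with $q=n/2$. This gives the bound for $Y$.

\medskip
\textit{Step 3.} By \eqref{gauge} and \eqref{hom},
\[
P-N=P_g-dTP_g=TdP_g=Td(P-N).
\]
Moreover $dP=Y-[A,P]$. Hence
\[
\|P\|_{n/2}\le C\big(\|N\|_{n/2}+\|Y\|_{-1,n/2}+\|A\|_n\|P\|_{n/2}\big).
\]
The form $P$ is smooth on $\overline B$, so for small $\e_0$ the last term can be absorbed.
\end{proof}

\begin{Prop}\label{weakflat}
Let $\Lambda^{-1}\le g\le\Lambda$ on $B_2$, with $\|\nabla g\|_{L^n(B_2)}\le\e\le\e_0$ and $W(g)=0$. Then there is a weakly flat connection $\theta+A+P$ on $B$ such that
\[
\theta=g^{1/2}dx,\qquad\|A\|_n+\|P\|_{n/2}\le C\e .
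\]
\end{Prop}

\begin{proof}[Proof of Proposition \ref{weakflat}]
Apply Proposition \ref{smooth} to the mollifications $g_\delta$ of $g$. By Lemma \ref{comm} in the Appendix, $W(g_\delta)\to0$ in $L^{n/2}(B)$. Hence the curvatures $(0,W_\delta,Y_\delta)$ tend to $0$ as distributions, and $\|P_\delta\|_{n/2}\le C\e$ for small $\delta$.

We have $g_\delta\to g$ in $W^{1,n}$ and, along a subsequence, boundedly almost everywhere. Thus $\omega_\delta$ converges in $L^n$ and $P_{g_\delta}$ converges in $W^{-1,n}$. It follows that $v_\delta$, and then $A_\delta$, converge strongly in $L^n$. Along a further subsequence, $P_\delta$ converges weakly in $L^{n/2}$.

Every product in \eqref{curv} contains at most one factor that converges only weakly. So the limit is weakly flat.
\end{proof}

\subsection{Existence of conformal trivialisations}

We now remove $P$, and then the rotational part of $A$. Both proofs use the argument of \cite{PR}: we find a fixed point, and then show that the error vanishes. We assume from now on that $\e$ is small enough for the contractions below.

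\begin{Lm}\label{killP}
For the connection of Proposition \ref{weakflat}, there is $v\in W^{1,n/2}(B)$ such that $\|v\|_n\le C\e$ and $P^v=0$.
\end{Lm}

\begin{proof}[Proof of Lemma \ref{killP}]\

\textit{Step 1.} Put $M(v):=P+[A,v]+\frac12[[\theta,v],v]$. The operator $T$ maps $L^{n/2}$ into $W^{1,n/2}\subset L^n$, so
\begin{align*}
\|TM(v)\|_n&\le C\big(\e+\e\|v\|_n+\|v\|_n^2\big),\\
\|TM(v)-TM(v')\|_n&\le C\big(\e+\|v\|_n+\|v'\|_n\big)\|v-v'\|_n .
\end{align*}
Hence $v\mapsto-TM(v)$ is a contraction of a ball of radius $C'\e$ in $L^n$. Its fixed point $v$ belongs to $W^{1,n/2}$.

\medskip
\textit{Step 2.} We have $P^v=M(v)+dv$, and therefore
\[
P^v=M(v)-dTM(v)=TdM(v)=TdP^v .
\]
The connection $\A^v$ is weakly flat, so $dP^v=-[A^v,P^v]$. Since $T$ maps $L^{n/3}$ into $L^{n/2}$,
\[
\|P^v\|_{n/2}\le C\|A^v\|_n\|P^v\|_{n/2}\le C\e\|P^v\|_{n/2}.
\]
Thus $P^v=0$.
\end{proof}

\begin{Lm}\label{rot}
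Let $\Gamma$ be an $\mathfrak{so}(n)$-valued $1$-form on $B$ with $\|\Gamma\|_n\le C\e$ and $d\Gamma+\Gamma\wedge\Gamma=0$. Then there is $O\in W^{1,n}(B,SO(n))$ such that $dO=O\Gamma$ and $\|O-I\|_{2n}\le C'\e$.
\end{Lm}

\begin{proof}[Proof of Lemma \ref{rot}]\

\textit{Step 1.} The operator $T$ maps $L^{2n/3}$ into $W^{1,2n/3}\subset L^{2n}$. So the equation $O=I+T(O\Gamma)$ has, by contraction in $L^{2n}$, a matrix valued solution $O\in W^{1,2n/3}$ with $\|O-I\|_{2n}\le C'\e$.

\medskip
\textit{Step 2.} The error $E:=O\Gamma-dO\in L^{2n/3}$ equals $Td(O\Gamma)$. By the product rule, in $L^{2n/5}$,
\[
d(O\Gamma)=(O\Gamma-E)\wedge\Gamma-O\,\Gamma\wedge\Gamma=-E\wedge\Gamma .
\]
Since $T$ maps $L^{2n/5}$ into $L^{2n/3}$, we get $\|E\|_{2n/3}\le C'\e\|E\|_{2n/3}$. Hence $E=0$.

\medskip
\textit{Step 3.} As $\Gamma$ is skew, $d(OO^T)=0$. So $OO^T$ is a constant matrix $H$, and $|H-I|\le C'\e$. Replace $O$ by $H^{-1/2}O$. Then $O$ is orthogonal, and $dO=O\Gamma\in L^n$. The Sobolev function $\det O$ takes the values $\pm1$, so it is constant. It equals $1$ because $O$ is close to $I$.
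\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{sec:thm1}

The norm $\|\nabla g\|_{L^n}$ is invariant under dilations, and it is small on small balls. We may therefore assume the hypotheses of Proposition \ref{weakflat}, with $\e$ as small as we need, and look for $f$ on $B_{1/2}$.

\medskip
\textit{Step 1.} Take $v$ from Lemma \ref{killP}, and write $A^v=aI+\Gamma$ with $\Gamma$ skew. Since $P^v=0$, weak flatness reads
\[
d\theta+A^v\wedge\theta=0,\qquad da=0,\qquad d\Gamma+\Gamma\wedge\Gamma=0 .
\]
Let $u:=Ta$. Then $du=a$ and $\|u\|_{W^{1,n}}\le C\e$. By Trudinger's inequality, $e^{\pm u}$ belongs to every $L^q$, $q<\infty$, and $\|e^u-1\|_{2n}\le C\e$. With $O$ from Lemma \ref{rot},
\[
d(e^uO\theta)=e^uO\,(A^v\wedge\theta+d\theta)=0 .
\]
So $f:=T(e^uO\theta)$ satisfies
\[
Df=e^uO\,g^{1/2}.
\]
This gives $Df^TDf=e^{2u}g$ and $\det Df>0$. It also gives $f\in W^{1,q}$ for all $q<\infty$, and $f\in W^{2,q}$ for all $q<n$. In particular $f$ is quasiregular and not constant.

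\medskip
\textit{Step 2.} It remains to prove that $f$ is injective. Let $L$ be the mean value of $g^{1/2}$ on $B$, so that $L\ge\Lambda^{-1/2}$. We have
\[
Df-L=(e^u-1)O\,g^{1/2}+(O-I)\,g^{1/2}+(g^{1/2}-L),
\]
and each term is at most $C\e$ in $L^{2n}$. By Morrey's inequality, $|f(x)-f(0)-Lx|\le C\e$ on $B$.

For $x_0\in B_{1/2}$, the map $f-f(x_0)$ is thus homotopic on $\p B_{3/4}$, through maps without zeros, to $L(x-x_0)$. Hence $\deg(f,B_{3/4},f(x_0))=1$. By (Q1) in the Appendix, every preimage of $f(x_0)$ contributes at least $1$ to this degree. So $x_0$ is the only preimage in $B_{3/4}$, and $f$ is a quasiconformal homeomorphism on $B_{1/2}$.\hfill$\Box$

\section{Non-injective maps below the critical exponent}\label{sec:fold}

The goal of this section is the following statement.

\begin{Th}\label{thm3}
Let $2\le p<n$. There are a compact set $\Sigma\subset\R^n$ with $\mathcal H^{n-p}(\Sigma)=0$ and a smooth map $F:\R^n\setminus\Sigma\to\R^n$ with positive Jacobian such that:
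\begin{enumerate}
\item[(i)] $F$ is the identity outside a compact set, and $F$ is not injective;
\item[(ii)] $G_F\in\M^{1,p}(\R^n)$, and $W(G_F)=0$ in the sense of distributions on $\R^n$.
\end{enumerate}
\end{Th}

\textbf{Strategy:}
\medskip

We start from a map with a fold and cut out a box containing the fold. We then fill the box by a local diffeomorphism, except in finitely many smaller boxes, each of which carries a new fold. We arrange that, up to similarities of the target, the new folds belong to a fixed finite list. The filling can then be repeated indefinitely without increasing the distortion. The small boxes can be made as small as we like in the source, and this produces the integrability of $\nabla G_F$.

\subsection{Stacking folds}

We write points as $(x,t)\in\R^{n-1}\times\R$. A \emph{cell} is a product $Q\times I$, where $Q$ is a compact convex set with non-empty interior and $I$ is a compact interval.

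A smooth function $\phi$ on a cell is \emph{admissible} if $\p_t\phi>0$ on the boundary of the cell. We then also call admissible the map $\Phi(x,t)=(x,\phi(x,t))$, whose Jacobian is $\p_t\phi$. We denote by $\phi_-(x)$ and $\phi_+(x)$ the values of $\phi$ at the lower and upper ends of $I$. Note that $\phi_+>\phi_-$ near $\p Q$.

Let $I_0=[\frac14,\frac34]$. Fix smooth nondecreasing functions $\alpha,\beta$ on $[0,1]$, going from $0$ to $1$, such that $\alpha'>0$ exactly on $(\frac18,\frac78)$ and $\supp\beta'\subset(\frac14,\frac34)$.

\begin{Lm}\label{stack}
Let $\phi$ be admissible on $Q\times I$, and let $Q_1,\dots,Q_J$ be cubes in the interior of $Q$. Let $b_j,c_j\ge0$ be smooth functions on $Q$, with $b_j$ supported in the interior of $Q_j$ and $c_j>0$ on $Q_j$. Let $h_0,\dots,h_J$ be smooth functions on $Q$ such that
\[
h_0>\phi_-,\qquad h_j=h_{j-1}+c_j-b_j,\qquad h_J<\phi_+ .
\]
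Then $\phi$ can be changed on a compact subset of the interior of the cell so that the following holds. We have $\p_t\phi>0$ outside the interiors of disjoint boxes $Q_j\times I_j$, which lie in the interior of the cell. Near the $j$-th box, after identifying $I_j$ with $I_0$ by an increasing affine map,
\begin{equation}\label{box}
\phi=h_{j-1}(x)+\alpha(t)c_j(x)-\beta(t)b_j(x)+\mathrm{const}.
\end{equation}
\end{Lm}

\begin{proof}[Proof of Lemma \ref{stack}]\

\textit{Step 1.} Let $\tau$ be a smooth nondecreasing function, equal to $\frac12$ near $I_0$ and to $t$ outside a compact subset of $(\frac18,\frac78)$. Let $\chi_j(x)\in[0,1]$ be a cut-off function, equal to $1$ near $Q_j$ and supported in $\{c_j>0\}$. For $\delta>0$ and $t\in[0,1]$, set
\[
\phi_j:=h_{j-1}+\alpha c_j-\beta b_j+\delta\big(j-1+(1-\chi_j)\,t+\chi_j\tau\big).
\]
Near $Q_j\times I_0$ this has the form \eqref{box}. Outside $\supp b_j\times\supp\beta'$ we have
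\[
\p_t\phi_j=\alpha'c_j+\delta\,(1-\chi_j+\chi_j\tau').
\]
Both terms are nonnegative, and the first is positive wherever the second differs from $\delta$. So $\p_t\phi_j>0$ there.

Near $t=0$ we have $\phi_j=h_{j-1}+\delta(j-1+t)$, and near $t=1$ we have $\phi_j=h_j+\delta(j-1+t)$. The functions $\phi_j$ therefore concatenate to a smooth function, which starts at $h_0$ and ends at $h_J+J\delta$. (If $J=0$, use $h_0+\delta t$.) Choose $\delta$ so small that the final value is less than $\phi_+$.

\medskip
\textit{Step 2.} Place this function on the middle third of $I$. Since it starts above $\phi_-$ and ends below $\phi_+$, it extends to a function $\hat\phi$ on $Q\times I$ which has positive $t$-derivative on the other two thirds and agrees with $\phi$ near the ends of $I$.

Let $\chi(x)\in[0,1]$ vanish near $\p Q$ and equal $1$ near all the $Q_j$ and near the projection of $\{\p_t\phi\le0\}$. Where $\chi<1$, both $\phi$ and $\hat\phi$ have positive $t$-derivative. So $\chi\hat\phi+(1-\chi)\phi$ has the required properties.
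\end{proof}

\subsection{Filling with finitely many models}

Fix a smooth function $b\ge0$, compactly supported in $(-1,1)^{n-1}$, with $\sum_{k\in\Z^{n-1}}b(x-k)=1$. In particular $b(0)=1$. Put
\[
m:=2\cdot5^{n-1},\qquad c(x):=\frac1m\sum_{|i|_\infty\le2}b(x-i).
\]
Then $c=1/m$ on $[-2,2]^{n-1}$, and $\sum_k(c-b)(x-k)=-\frac12$.

Let $\mathcal L$ be the set of the functions $\sum_{|i|_\infty\le3}a_i\,b(x-i)$ such that $a_i\in\frac1m\Z$, $a_0=0$, and $|a_i-a_{i'}|\le9$ whenever $|i-i'|=1$. This set is \emph{finite}, and it contains $0$. For $h\in\mathcal L$ we define the \emph{model}
\[
\Phi_h(x,t):=\big(x,\ h(x)+\alpha(t)c(x)-\beta(t)b(x)\big)\quad\text{on }Z:=[-2,2]^{n-1}\times I_0 .
\]
Every model is admissible.

\begin{Dfi}
A \emph{filling} of an admissible map $\Phi$ is a smooth map $\tilde\Phi$ on the same cell, equal to $\Phi$ near the boundary, together with finitely many orientation preserving embeddings $e_j$ of a neighbourhood of $Z$, such that:
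\begin{enumerate}
\item[(i)] the \emph{holes} $e_j(Z)$ are disjoint and lie in the interior of the cell;
\item[(ii)] the Jacobian of $\tilde\Phi$ is positive outside the interiors of the holes;
\item[(iii)] near $Z$ we have $\tilde\Phi\circ e_j=S_j\circ\Phi_{h_j}$, where $h_j\in\mathcal L$ and $S_j$ is an orientation preserving similarity of $\R^n$.
\end{enumerate}
\end{Dfi}

We first fill maps of small slope.

\begin{Lm}\label{small}
Every admissible map with $|\nabla\phi_\pm|\le1$ has a filling.
\end{Lm}

\begin{proof}[Proof of Lemma \ref{small}]
In this proof $C$ depends only on $n$ and $b$. A constant $C_0\ge 4n$, with the same dependence, will be fixed at the end.

Replacing $\phi$ by $\lambda^{-1}\phi(\lambda x,t)$ changes the target by a similarity and preserves the slopes. Taking $\lambda$ small, we may assume that $\phi_+-\phi_-\ge C_0$ at all points of $Q$ within distance $C_0$ of $\p Q$. The function
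\[
\mu:=\max\big(0,\ 2(\phi_--\phi_+)+C_0\big)
\]
vanishes at those points. Extended by $0$, it is $4$-Lipschitz on $\R^{n-1}$. Extend $\phi_-$ to a $1$-Lipschitz function on $\R^{n-1}$, and set
\[
h_0(x):=\sum_k\big(\lceil\phi_-(k)\rceil+n\big)\,b(x-k),\qquad\nu_k:=\lceil\mu(k)\rceil .
\]
Then $\phi_-<h_0\le\phi_-+C$.

A \emph{move at $k$} adds $(c-b)(x-k)$ to the current function, and its cube is $k+[-2,2]^{n-1}$. Starting from $h_0$, we proceed in rounds $l=1,2,\dots$. In round $l$ we make one move at each $k$ with $\nu_k\ge l$. This defines $h_1,\dots,h_J$, and all the cubes lie in the interior of $Q$.

\medskip
\textbf{Claim 1.} $h_J<\phi_+$ on $Q$ if $C_0$ is large.

We have $|\nu_k-\mu(x)|\le C$ whenever $(c-b)(x-k)\ne0$. Therefore
\[
h_J=h_0+\sum_k\nu_k\,(c-b)(\cdot-k)\le\phi_--\tfrac12\mu+C\le\phi_+-\tfrac12C_0+C .
\]

\textbf{Claim 2.} For every $j$ and $k$, the function $h_j(k+\cdot)$ agrees on $[-3,3]^{n-1}$, up to an additive constant, with an element of $\mathcal L$.

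Suppose that the $j$-th move belongs to round $l$, and let $\nu'_k$ be the number of moves made at $k$ so far. It lies between $\min(\nu_k,l-1)$ and $\min(\nu_k,l)$. So its values at adjacent lattice points differ by at most $5$. Now $h_j=\sum_ka_k\,b(\cdot-k)$ with
\[
a_k=\lceil\phi_-(k)\rceil+n-\nu'_k+\frac1m\sum_{|i|_\infty\le2}\nu'_{k-i}\ \in\ \tfrac1m\Z .
\]
Adjacent coefficients differ by at most $1+5+\frac52<9$, which proves the claim.

\medskip
By Claim 1, Lemma \ref{stack} applies. By Claim 2, each box \eqref{box} is a translate of a model.
\end{proof}

The models themselves have slopes larger than $1$. We deal with large slopes by rotating the target.

\begin{Prop}\label{fill}
Every admissible map has a filling.
\end{Prop}

\begin{proof}[Proof of Proposition \ref{fill}]\

\textit{Step 1.} We cut the fold into almost flat ones. Choose a constant $\kappa>0$ and a smooth $\zeta\ge0$, compactly supported in the interior of $Q$, such that $h_0:=\phi_-+\kappa$ satisfies $h_0-\zeta<\phi_+$.

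Let $\lambda,\delta>0$ and $N\in\mathbb N$. We run $N$ times through the finitely many $k$ for which $\zeta\,b(\cdot/\lambda-k)\not\equiv0$. At each step we take
\[
b_j=N^{-1}\zeta\,b(\cdot/\lambda-k_j),\qquad c_j=\delta,\qquad Q_j=\lambda\big(k_j+[-2,2]^{n-1}\big).
\]
Then $h_J=h_0-\zeta+J\delta$. So Lemma \ref{stack} applies if $\lambda$, and then $\delta$, are small.

On the $j$-th box, the new function differs from $h_0-s\zeta+\mathrm{const}$, for some $s\in[0,1]$, by a term whose $C^1$ norm is at most $C_\lambda(N^{-1}+\delta)$. Rescale this box to $Z$ and the target by $\lambda^{-1}$, and translate. We obtain a map $\Phi^j=(x,\phi^j)$ on $Z$ with two properties.
\begin{itemize}
\item We have $\p_t\phi^j>0$ outside $Z_0:=[-1,1]^{n-1}\times\supp\beta'$.
\item The function $\phi^j$ is as $C^1$-close as we like to a linear function $\xi_j\cdot x$, with $|\xi_j|\le\max|\nabla h_0|+\max|\nabla\zeta|$. For this we choose $\lambda$ small, then $N$ large, then $\delta$ small.
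\end{itemize}
It suffices to fill each $\Phi^j$.

\medskip
\textit{Step 2.} Let $R\in SO(n)$ take the upward unit normal of the graph of $\xi_j\cdot x$ to the last basis vector. Then $R(x,\xi_j\cdot x)=(Ex,0)$, where the linear map $E$ has positive determinant and ranges in a fixed compact set of invertible matrices.

Write $R\Phi^j=(X,\Psi)$. Here $X$ is $C^1$-close to $Ex$, and $\Psi$ is $C^1$-close to $0$. Hence $\Xi(x,t):=(X(x,t),t)$ is an orientation preserving embedding of $Z$. Its image contains the cell
\[
Z':=E\big([-\tfrac32,\tfrac32]^{n-1}\big)\times I_0,
\]
and $\Xi(Z_0)$ lies in the interior of $Z'$.

The map $R\circ\Phi^j\circ\Xi^{-1}$ has the form $(x,\psi(x,t))$ with $|\nabla_x\psi|\le1$. Its Jacobian is positive outside $\Xi(Z_0)$, so it is admissible on $Z'$. Lemma \ref{small} provides a filling, which we carry back by $\Xi$ and $R^{-1}$.
\end{proof}

\subsection{The self-similar construction}

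\begin{proof}[Proof of Theorem \ref{thm3}]\

\textit{Step 1.} Choose a filling $\tilde\Phi_h$ of each model. Let $k\ge1$ be a bound for the number of holes in these finitely many fillings. Fix $r>0$ so small that
\[
k\,r^{n-p}<1
\]
and that $k$ disjoint translates of $rZ$ fit in the interior of $Z$. We precompose each $\tilde\Phi_h$ with a diffeomorphism of $Z$ which is the identity near $\p Z$. By the disc theorem (D) in the Appendix, we can arrange in this way that every $e_j$ is of the form $z\mapsto z_j+rz$.

Define maps $F_h$ on $Z$ recursively by
\[
F_h=\tilde\Phi_h\ \text{ outside the holes},\qquad F_h\circ e_j=S_j\circ F_{h_j}.
\]
There are at most $k^\ell$ holes of generation $\ell$, each a translate of $r^\ell Z$. The map $F_h$ is defined outside the compact set $\Sigma_h$ of points that lie in holes of every generation, and $\mathcal H^{n-p}(\Sigma_h)=0$. Since $\tilde\Phi_{h_j}=\Phi_{h_j}$ near $\p Z$, the pieces fit smoothly. The Jacobian of $F_h$ is positive.

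\medskip
\textit{Step 2.} The $e_j$ are homotheties and the $S_j$ are conformal, so
\[
G_{F_h}\circ e_j=G_{F_{h_j}}.
\]
Thus, between two consecutive generations of holes, $G_{F_h}$ is a rescaled copy of one of finitely many smooth metrics on compact sets. It is therefore a bounded metric, and
\[
\int_{Z\setminus\Sigma_h}|\nabla G_{F_h}|^p\le C\sum_{\ell\ge0}(k\,r^{n-p})^\ell<\infty .
\]
As $\mathcal H^{n-1}(\Sigma_h)=0$, it follows that $G_{F_h}\in W^{1,p}$.

Outside $\Sigma_h$ this metric is smooth and conformally flat, so its Weyl tensor vanishes there. Fix a smooth $\eta:Z\to[0,1]$, equal to $1$ near $\p Z$ and to $0$ near all the holes of the first generation. Let $\eta_\ell$ be the rescaled copy of $\eta$ in each hole of generation $\ell$, and $1$ elsewhere. Then $\eta_\ell$ vanishes near $\Sigma_h$, it tends to $1$ almost everywhere, and
\[
\int|\nabla\eta_\ell|^2\le C(k\,r^{n-2})^\ell\to0 .
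\]
Testing \eqref{weyl} against $\eta_\ell\varphi$, for a test function $\varphi$, and letting $\ell\to\infty$, we obtain $W(G_{F_h})=0$ across $\Sigma_h$.

\medskip
\textit{Step 3.} Apply Lemma \ref{stack} to $\phi=t$ on $[-3,3]^{n-1}\times[-2,2]$, with $J=1$, $h_0=0$, $b_1=b$ and $c_1=c$. This gives a map equal to the identity outside a compact set. Its Jacobian is positive outside one box, on which it is a copy of the model $\Phi_0$. Replace this copy by the corresponding copy of $F_0$. The resulting map $F$ satisfies (ii).

Finally, the vertical component of $\Phi_0(x,\frac34)-\Phi_0(x,\frac14)$ is
\[
\big(\alpha(\tfrac34)-\alpha(\tfrac14)\big)\,c(x)-b(x).
\]
It is negative at $x=0$ and positive on the boundary of $[-2,2]^{n-1}$, so it vanishes somewhere. Thus $F_0$ takes the same value at two points of $\p Z$, and (i) follows.
\end{proof}

\section{Proof of Theorem \ref{thm2}}\label{sec:thm2}

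We spread the singularity of Theorem \ref{thm3} over the ball by a category argument. Let $F_*$ be the map of that theorem, rescaled so that it is the identity outside $B_{1/2}$. Fix $\Lambda>\sup|G_{F_*}|$.

Let $\mathcal N$ be the set of the metrics $G\in W^{1,p}(B)$ with the following properties:
\begin{itemize}
\item $\det G=1$, $\operatorname{ess\,sup}|G|<\Lambda$ and $W(G)=0$;
\item on a dense open set, $G$ is locally of the form $G_F$ with $F$ smooth.
\end{itemize}
This set contains the constant metric $I$. Let $\mathcal X$ be its closure in $W^{1,p}(B)$, a complete metric space. Its elements satisfy $\Lambda^{1-n}\le G\le\Lambda$. By \eqref{weyl} and $p\ge2$, they also satisfy $W(G)=0$.

For a ball $B'\subset B$, let $\mathcal X(B')$ be the set of those $G\in\mathcal X$ for which \eqref{bel} is solved by a quasiconformal embedding $B'\to S^n=\R^n\cup\{\infty\}$.

\medskip
\textit{Step 1.} We show that $\mathcal X(B')$ is closed. Let $G_j\to G$ in $\mathcal X$, and let $f_j$ be solutions for the $G_j$. We may assume that $G_j\to G$ almost everywhere. Compose the $f_j$ with M\"obius maps so that they fix three points of $B'$. By (Q3), a subsequence converges locally uniformly to a quasiconformal embedding $f$.

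Near a point where $f$ is finite, $f_j\to f$ weakly in $W^{1,n}$, and the Jacobians converge as distributions. For the Hilbert--Schmidt norm one has $\|M\|^n\ge n^{n/2}\det M$, with equality only if $M^TM$ is scalar. For a test function $\varphi\ge0$ supported near such a point, weak lower semicontinuity gives
\[
\int\varphi\,\|Df\,G^{-1/2}\|^n\le\liminf_j\int\varphi\,\|Df_j\,G_j^{-1/2}\|^n=n^{n/2}\int\varphi\,\det Df .
\]
So equality holds almost everywhere, and $f$ solves \eqref{bel} for $G$.

\medskip
\textit{Step 2.} We show that the complement of $\mathcal X(B')$ is dense. Let $G\in\mathcal N$. Choose a point of $B'$ near which $G=G_F$ with $F$ smooth, and take it as the origin. After composing $F$ with a similarity, $F(0)=0$ and $DF(0)=L:=G(0)^{1/2}$.

Given $\delta>0$, choose $r_0>0$ and a smooth function $s(r)\in[0,1]$ which equals $0$ for $r\le r_0$, equals $1$ near $[1,\infty)$, and satisfies $r|s'(r)|\le\delta$. The map $L^{s(|x|)}x$ has differential $L^s(I+O(\delta))$. Also $|L^{2s}|\le|G(0)|<\Lambda$, because $|L|\ge1$. So for small $\delta$ the map
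\[
F^\sharp(x):=\begin{cases}r_0F_*(x/r_0)&\text{if }|x|\le r_0,\\ L^{s(|x|)}x&\text{if }|x|\ge r_0\end{cases}
\]
has positive Jacobian and satisfies $\sup|G_{F^\sharp}|<\Lambda$.

Let $\chi$ be a cut-off function equal to $1$ on $B_1$ and supported in $B_2$. For small $\rho>0$, define near the origin
\[
\tilde F(x):=\rho F^\sharp(x/\rho)+\big(1-\chi(x/\rho)\big)\big(F(x)-Lx\big).
\]
This map equals $F$ outside $B_{2\rho}$. On $B_{2\rho}\setminus B_\rho$ we have $D\tilde F=L+O(\rho)$ and $D^2\tilde F=O(1)$. Let $\tilde G$ be $G_{\tilde F}$ on $B_{2\rho}$ and $G$ elsewhere. Then $\tilde G\in\mathcal N$ for small $\rho$, and
\[
\|\tilde G-G\|_{W^{1,p}}^p=O(\rho^{n-p})\to0 .
\]

Suppose that an embedding $f$ solves \eqref{bel} for $\tilde G$ on $B'$. On $B_{\rho r_0}$, the map $\tilde F$ is a rescaled copy of $F_*$. Its domain $U$ in this ball is connected, because the singular set is $\mathcal H^{n-1}$-null. By (Q2), $f$ is locally on $U$ the composition of $\tilde F$ with a M\"obius map. This M\"obius map is locally constant, hence the same on all of $U$. Then $\tilde F$ is injective on $U$, contrary to Theorem \ref{thm3}(i). So $\tilde G\notin\mathcal X(B')$.

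\medskip
\textit{Step 3.} By Baire's theorem, some $g\in\mathcal X$ lies outside $\mathcal X(B')$ for every ball $B'\subset B$ with rational centre and radius. A non-constant solution of \eqref{bel} for $g$ on a subdomain would be quasiregular. By (Q1) it would be injective on one of these balls, which is impossible.\hfill$\Box$

\section{Appendix}

\subsection*{Sobolev Estimates}

We use the regularised Poincar\'e operator $T$ of the ball, see Iwaniec and Lutoborski \cite{IL}, and Costabel and McIntosh \cite{CM} for negative orders. It lowers the degree of forms by one and preserves smoothness on $\overline B$. For $1<q<\infty$ it is bounded from $W^{-1,q}(B)$ to $L^q(B)$, and from $L^q(B)$ to $W^{1,q}(B)$. On $L^q$ forms of positive degree,
\begin{equation}\label{hom}
dT+Td=\mathrm{id}.
\end{equation}

By the inequalities of H\"older and Sobolev, multiplication by $a\in L^\infty\cap W^{1,n}(B)$ is bounded on $W^{1,q'}_0(B)$ when $1<q'<n$. By duality,
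\begin{equation}\label{mult}
\|ah\|_{-1,q}\le C\big(\|a\|_\infty+\|\nabla a\|_n\big)\|h\|_{-1,q},\qquad\tfrac n{n-1}<q<\infty .
\end{equation}

The next lemma is a variant of the commutator lemma of Friedrichs and DiPerna--Lions \cite{DL}. Let $\varrho\ge0$ be an even mollifier supported in $B$, and let $g_\delta=\varrho_\delta*g$.

\begin{Lm}\label{comm}
If $g\in\M^{1,n}(B_2)$ and $W(g)=0$, then $W(g_\delta)\to0$ in $L^{n/2}(B)$.
\end{Lm}

\begin{proof}[Proof of Lemma \ref{comm}]
We have $W(g_\delta)=W(g_\delta)-\varrho_\delta*W(g)$. The quadratic terms of \eqref{weyl} contribute a difference that tends to $0$ in $L^{n/2}$, since $g_\delta\to g$ boundedly in $W^{1,n}(B)$. The remaining terms contribute
\[
\p_k\big(\mathsf a^k(g_\delta)\big)[\nabla g_\delta](x)+\int\frac{\mathsf a^k(g_\delta(x))-\mathsf a^k(g(x-\delta z))}{\delta}\,[\nabla g(x-\delta z)]\,\p_k\varrho(z)\,dz .
\]
The first term tends to $\p_k(\mathsf a^k(g))[\nabla g]$ in $L^{n/2}$.

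Since $\varrho$ is even, $\delta^{-1}\|g_\delta-g\|_n\to0$. So the quotient under the integral tends to $z\cdot\nabla(\mathsf a^k(g))$ in $L^n(B)$, uniformly for $|z|\le1$. As $\int z_j\,\p_k\varrho\,dz=-\delta_{jk}$, the integral tends to $-\p_k(\mathsf a^k(g))[\nabla g]$ in $L^{n/2}$. The two limits cancel.
\end{proof}

\subsection*{Results on Quasiregular Maps and Isotopies}

A solution of \eqref{bel} is quasiregular, with a dilatation that depends only on $n$ and $\Lambda$. We have used the following classical facts.

\begin{enumerate}
\item[(Q1)] A non-constant quasiregular map on a domain is discrete, open and sense preserving. Its local index is at least $1$ at every point, and it is a local homeomorphism on a dense open set (Reshetnyak, see \cite[Chapter I]{Ri}).
\item[(Q2)] For $n\ge3$, a $1$-quasiconformal map on a domain of $\R^n$ is the restriction of a M\"obius map (Liouville's theorem in the form of Gehring and Reshetnyak, see \cite[Chapter 5]{IM}).
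\item[(Q3)] A sequence of $K$-quasiconformal embeddings of a ball into $S^n$ that fix three given points has a subsequence converging locally uniformly to a $K$-quasiconformal embedding \cite[Sections 19--21 and 37]{Va}.
\item[(D)] Two orientation preserving smooth embeddings of a finite disjoint union of closed $n$-discs into a connected oriented $n$-manifold without boundary differ by a compactly supported diffeomorphism \cite[Chapter 8, Section 3]{Hi}. We applied this to smooth discs slightly larger than $Z$.
\end{enumerate}

\end{document}
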